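\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\E}{\mathbf{E}}
\spnewtheorem{clm}{Claim}{\bfseries}{\itshape}

\title{On Welfare, Revenue and Almost Stable Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Item prices are stable if all buyers can receive their most preferred bundles at the same time. Feldman, Gravin and Lucier showed that with $m$ items, stable prices may lose a factor of $\Omega(\sqrt m)$ in welfare even for two submodular buyers. We show that an arbitrarily small relaxation of stability removes all dependence on the size of the market.

Call an outcome $\eps$-stable if every buyer gets at least a $1-\eps$ fraction of the highest utility available to her at the posted prices. We prove that every market with submodular buyers, and more generally with XOS buyers, has an $\eps$-stable outcome whose revenue, and hence welfare, is at least $\eps/32$ times the optimal welfare. The outcome can be computed in polynomial time with demand and XOS queries. For XOS buyers the linear dependence on $\eps$ is optimal for both objectives. If every item has $O(\eps^{-2}\log(1/\eps))$ copies, an $\eps$-stable outcome attains a $1-O(\eps)$ fraction of the optimal welfare, regardless of the numbers of items and buyers.
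\end{abstract}

\section{Introduction}

A seller has $m$ indivisible items, and each of $n$ buyers has a value for every bundle. The simplest way to run such a market is to attach a price to each item and let the buyers choose. This works only if their choices are compatible. Prices are called \emph{stable}, or envy-free, if every buyer can be given a utility-maximizing bundle with no item sold twice \cite{GHK05,FGL13}. Some items may be left unsold.

For gross substitutes valuations, stability costs nothing: a Walrasian equilibrium exists and maximizes welfare \cite{KC82}. This class is maximal for the existence of equilibria \cite{GS99}, and it excludes many ordinary valuations, such as additive values capped by a budget. One would hope that in the wider world of diminishing returns, item prices are at least approximately efficient.

Feldman, Gravin and Lucier \cite{FGL15} showed that they are not. There are markets with two submodular buyers in which every stable outcome loses a factor of $\Omega(\sqrt m)$ in welfare. For the larger class of XOS (fractionally subadditive) valuations the loss can be $\Omega(m)$ \cite{FGL13}. They also observed that the optimal welfare, the usual benchmark in envy-free pricing, is then of no use for approximating revenue. The known ways around these bounds change the market substantially: the seller packs items into bundles \cite{FGL13}, or buyers come one at a time and see only the leftovers \cite{FGL15b}.

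These lower bounds assume that a buyer rejects her bundle for any gain, however small. In this paper we keep anonymous item prices, and we let every buyer compare her bundle with all subsets of the market. We assume only that she accepts a bundle that gives her, say, $99\%$ of her best utility. Does the cost of stability still grow with the market?

\subsection{Our results}

It does not. An outcome is \emph{$\eps$-stable} if each buyer's utility is at least $1-\eps$ times the maximum utility she could obtain at the posted prices.

\vspace{0.1in}\noindent{\bf Main Result:}
{\em For every $\eps\in(0,1)$, every market with XOS buyers has an $\eps$-stable outcome whose revenue and welfare are both at least $\eps/32$ times the optimal welfare. It can be found in polynomial time with demand and XOS queries. For submodular buyers, demand queries suffice.}

\vspace{0.1in}
The guarantee holds for every buyer, with certainty. Her tolerance is a fraction of her \emph{utility}, which may be far smaller than her value or her payment. To our knowledge, this is the first constant-factor guarantee for simultaneous item pricing with submodular buyers in which each buyer keeps a constant fraction of her best utility. The result covers budget-additive and coverage valuations, the two classes singled out as open in \cite{FGL15}, although it does not settle their question for $\eps=0$. It also restores the optimal welfare as a benchmark for revenue.

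The trade-off is optimal up to the constant. In Appendix~\ref{app:tight} we show that $\eps$-stable welfare can be $O(\eps)$ times the optimum with two XOS buyers, and that the same holds for revenue with unit-demand buyers. It is also essential that items may stay unsold. In Appendix~\ref{app:clear} we give submodular markets in which no market-clearing outcome offers every buyer a $2/\log_2 m$ fraction of her best utility. So neither of the two conditions of a Walrasian equilibrium can be usefully relaxed alone, while relaxing both is enough.

Feldman, Gravin and Lucier also asked how the efficiency of item pricing depends on the number of copies of each item. For XOS buyers and $B$ copies, we show that $\eps$-stable outcomes give an $O(\eps^{-1/B})$-approximation to welfare. Once $B\ge\eps^{-2}\ln(2/\eps^3)$, they give a $1-5\eps$ fraction of the optimum and almost clear the market. Thus a constant supply suffices for an approximate Walrasian equilibrium in an arbitrarily large market.

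\vspace{0.1in}\noindent{\it Techniques.}
We take prices from the configuration LP in which only a $\Theta(\eps)$ fraction of each item may be used. At these prices, each buyer has a distribution over demanded sets. An XOS buyer's utility for such a set splits into nonnegative shares of its items, so she can afford to lose items whose shares add up to $\eps$. Independent sampling satisfies most buyers. The difficulty is to satisfy all of them while keeping the revenue. A buyer's set may meet the sets of arbitrarily many others, and an item that is negligible to one buyer may be indispensable to another.

We resolve the conflicts by an ascending auction in artificial \emph{tolls}. A buyer who takes a set protects it with tolls totalling about $1/\eps$ times its price and previous toll. It is then expensive to take much of the set from her. Since her distribution is spread thinly, the tolls she faced were small. Together, these two facts stop the auction after $O(n/\eps)$ rounds. For multiple copies we use an induction in the style of the local lemma, with bad events replaced by Lipschitz penalties.

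\subsection{Related work}

Envy-free pricing was introduced by Guruswami et al.\ \cite{GHK05}, who gave a logarithmic approximation to revenue for unit-demand buyers. Under standard complexity assumptions, no constant factor is achievable there \cite{CCKK12}. The idea of reading prices off the dual of a configuration LP with reduced capacities is due to Cheung and Swamy \cite{CS08}. It builds on the LP characterization of Walrasian equilibria in \cite{BM97}.

Several other relaxations of equilibrium give constant welfare guarantees. Combinatorial Walrasian equilibria price bundles instead of items \cite{FGL13}. Conditional equilibria only prevent a buyer from adding items to her bundle \cite{FKL12}. Sequential posted prices give half of the optimal welfare for XOS buyers \cite{FGL15b}, but promise nothing to a buyer who arrives late. For static prices in the Bayesian sequential model, Huang \cite{Huang26} recently showed that the factor $1/2$ does not improve with the number of copies. Roughgarden, Talgam-Cohen and Vondr\'ak \cite{RTV17} study robustness from the other side, for valuations that are close to gross substitutes.

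Our rounding problem is related to the hypergraph matching problems that arise in max-min allocation \cite{Feige08,AFS12}. The closest is that of Bamas, Garg and Rohwedder \cite{BGR21}, where item weights also depend on the set. With fully loaded items and small weights, they give each agent an $\Omega(1/\log\log m)$ fraction of a set. We have lightly loaded items and arbitrary weights, and need a $1-\eps$ fraction together with a revenue guarantee. The priority rule of Section~\ref{sec:copies} is a weighted form of their idea of letting small sets take items from large ones. Raising item prices according to an XOS clause goes back to Dobzinski, Nisan and Schapira \cite{DNS10}.

\section{Model and Preliminaries}
\label{sec:model}

Let $M$ be the set of $m$ items and $N$ the set of $n$ buyers. Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. For a vector $y$ indexed by items, we write $y(S)=\sum_{j\in S}y_j$.

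An \emph{allocation} $X=(X_1,\dots,X_n)$ consists of disjoint sets of items, and its welfare is $\SW(X)=\sum_i v_i(X_i)$. The maximum welfare is $\OPT$. An \emph{outcome} is an allocation $X$ together with prices $p\in\mathbb R_{\ge0}^M$, and its revenue is $\Rev(X,p)=\sum_i p(X_i)$. The utility of buyer $i$ for a set, and her best utility, are
\[
u_i(S,p)=v_i(S)-p(S),\qquad U_i(p)=\max_{S\subseteq M}u_i(S,p)\ \ge 0 .
\]
A set attaining the maximum is \emph{demanded} by $i$.

\begin{definition}
An outcome $(X,p)$ is \emph{$\eps$-stable} if $u_i(X_i,p)\ge(1-\eps)\,U_i(p)$ for every buyer $i$.
\end{definition}

The case $\eps=0$ is stability in the sense of \cite{FGL15}. Utilities in an $\eps$-stable outcome are nonnegative, so its welfare is at least its revenue. Summing $v_i(S)\le U_i(p)+p(S)$ over an optimal allocation gives, for every $p$,
\begin{equation}\label{eq:weak}
\OPT\le\sum_i U_i(p)+p(M).
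\end{equation}

\subsection{Prices from the Configuration LP}

For $c>0$, the configuration LP with capacity $c$ is
\begin{align*}
\max\quad&\sum_{i,S}v_i(S)\,x_{i,S}\\
\text{s.t.}\quad&\sum_{S\subseteq M}x_{i,S}=1&&\text{for every }i\in N,\\
&\sum_{i}\sum_{S\ni j}x_{i,S}\le c&&\text{for every }j\in M,\\
&x_{i,S}\ge0&&\text{for every }i\in N,\ S\subseteq M .
\end{align*}
The empty set is allowed, so the LP is feasible. We view $x_i$ as a distribution over sets. Let $x_i(j)=\sum_{S\ni j}x_{i,S}$ be the probability that the set contains $j$. The dual minimizes $\sum_iU_i(p)+c\,p(M)$ over $p\ge0$.

\begin{lemma}\label{lem:lp}
Let $x$ and $p$ be optimal primal and dual solutions. Every set in the support of $x_i$ is demanded by $i$ at prices $p$. Moreover, the expected payments $\pi_i=\E_{S\sim x_i}[p(S)]$ satisfy $\sum_i\pi_i=c\,p(M)$.
\end{lemma}

\begin{proof}
Both statements are complementary slackness. For the second, $p_j>0$ implies $\sum_ix_i(j)=c$.\qed
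\end{proof}

A \emph{demand query} returns a demanded set, and its value, at given prices. Such queries separate over the dual. The ellipsoid method therefore finds $p$, and an optimal $x$ of polynomial support, in polynomial time \cite{BN09}.

\subsection{Valuation Classes}

A valuation is \emph{submodular} if the marginal value of an item does not increase as the set grows. It is \emph{XOS} if it is the maximum of finitely many nonnegative additive functions, called clauses. Gross substitutes, budget-additive and coverage valuations are submodular, and submodular valuations are XOS \cite{LLN06}.

If $v$ is XOS, then for every $S$ there is a vector $a\in\mathbb R_{\ge0}^S$ with $a(S)=v(S)$ and $a(T)\le v(T)$ for all $T\subseteq S$. An \emph{XOS query} returns such a vector. For submodular $v$, the marginal values of the items of $S$ in any fixed order will do. The next lemma is our only use of the XOS property.

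\begin{lemma}\label{lem:weights}
Let $v_i$ be XOS and let $S$ be demanded by $i$ at prices $p$. There are weights $w^{i,S}\in\mathbb R_{\ge0}^S$ with $w^{i,S}(S)\le1$ such that, for every $\Lambda\subseteq S$,
\[
u_i(S\setminus\Lambda,p)\ge\bigl(1-w^{i,S}(\Lambda)\bigr)\,U_i(p).
\]
\end{lemma}

\begin{proof}
Take $a$ as above. For $j\in S$ we have
\[
U_i(p)\ge u_i(S\setminus\{j\},p)\ge U_i(p)-(a_j-p_j),
\]
so $a_j\ge p_j$. The nonnegative numbers $a_j-p_j$ sum to $U_i(p)$, and $u_i(T,p)\ge a(T)-p(T)$ for all $T\subseteq S$. Set $w^{i,S}_j=(a_j-p_j)/U_i(p)$ if $U_i(p)>0$, and $w^{i,S}=0$ otherwise.\qed
\end{proof}

\section{XOS Valuations}
\label{sec:xos}

We now prove the main result.

\begin{theorem}\label{thm:main}
For every market with XOS buyers and every $\eps\in(0,1)$, there is an $\eps$-stable outcome $(X,p')$ with
\[
\SW(X)\ge\Rev(X,p')\ge\frac{\eps}{32}\cdot\OPT .
\]
It can be computed with demand and XOS queries in time polynomial in $n$, $m$, $1/\eps$ and the bit length of the values.
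\end{theorem}

\begin{proof}
We first describe the plan. By \eqref{eq:weak}, it is enough to collect an $\eps/32$ fraction of both $p(M)$ and $\sum_iU_i(p)$, where $p$ is the vector of LP prices. The main task is to give every buyer almost all of a demanded set, while selling an $\Omega(\eps)$ fraction of $p(M)$. This is done by an auction in which buyers take sets from one another, and a buyer who loses too much starts again. Tolls steer the buyers away from one another's sets. They are internal to the algorithm and are never paid. A small markup at the end collects the required fraction of the utilities.

\medskip\noindent{\it The auction.}
Let $\tau=15\eps/16$ and $c=\tau/18$. Let $x$, $p$ and $\pi_i$ be as in Lemma~\ref{lem:lp} for capacity $c$. Put $\eta=c\,p(M)/(5n)$ if $p\neq0$, and $\eta=1$ otherwise.

Every item $j$ has a toll $q_j$, initially $0$. Every buyer is either \emph{waiting} or \emph{active}. Initially all buyers are waiting and hold nothing. As long as some buyer $i$ is waiting, we run a round for her. Round $t$ has four steps.
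\begin{enumerate}
\item Choose a set $S_t$ in the support of $x_i$ that maximizes $p(S)-3q(S)$. Let $w_t=w^{i,S_t}$ be its weights from Lemma~\ref{lem:weights}, and record
\[
\theta_t=q(S_t),\qquad b_t=p(S_t)+\theta_t+\eta .
\]
\item Buyer $i$ becomes active and receives all of $S_t$. Items of $S_t$ that other buyers hold are taken from them.
\item For every $j\in S_t$, increase $q_j$ by $p_j+(2b_t/\tau)\,w_t(j)$.
\item Consider every active buyer and her latest round $s$. If the items taken from her since then have $w_s$-weight greater than $\tau$, \emph{evict} her: she gives up her remaining items and is waiting again.
\end{enumerate}

\medskip\noindent{\it Analysis.}
Fix the moment at the end of some round. Call a past round \emph{live} if its buyer has not been evicted since, and \emph{dead} otherwise. Live rounds correspond one-to-one to active buyers, and dead rounds to evictions. Let $\Lambda_t\subseteq S_t$ be the set of items taken from the buyer of round $t$ in Step~2 of later rounds, up to and including the round of her eviction, if any. Define
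\[
R=\sum_{t\text{ live}}p(S_t),\quad
T=\sum_{t\text{ live}}\theta_t,\quad
L=\sum_{t\text{ live}}p(\Lambda_t),\quad
D=\sum_{t\text{ dead}}b_t .
\]
The items currently held have total price $R-L$. The first claim charges all losses and evictions to the tolls met in live rounds.

\begin{clm}\label{cl:charge}
$D+L\le T$.
\end{clm}

\begin{proof}
Suppose that $j\in\Lambda_t$ is taken in round $t'>t$. Tolls never decrease, so $j$ contributes at least $p_j+(2b_t/\tau)w_t(j)$ to $\theta_{t'}$. An item has at most one holder at a time, so distinct pairs $(t,j)$ give distinct pairs $(t',j)$. Hence, summing over all rounds,
\[
\sum_t\Bigl(p(\Lambda_t)+\frac{2b_t}{\tau}\,w_t(\Lambda_t)\Bigr)\le\sum_t\theta_t .
\]
Every dead round has $w_t(\Lambda_t)>\tau$, so the left side is at least $L+2D$. Since $\theta_t\le b_t$, the right side is at most $T+D$.\qed
\end{proof}

\begin{clm}\label{cl:tolls}
$q(M)\le(3/\tau)(R+2T+n\eta)$.
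\end{clm}

\begin{proof}
Round $t$ increases $q(M)$ by at most $p(S_t)+2b_t/\tau\le3b_t/\tau$. There are at most $n$ live rounds, so $\sum_tb_t\le R+T+n\eta+D$. Finally, $D\le T$ by Claim~\ref{cl:charge}.\qed
\end{proof}

Now we use the small capacity. Let $\Pi$ be the sum of $\pi_i$ over the active buyers.

\begin{clm}\label{cl:held}
$R-L\ge\frac23\Pi+\frac13T-\frac13n\eta$.
\end{clm}

\begin{proof}
Consider a live round $t$ of buyer $i$. The set chosen in Step~1 is at least as good as a random set drawn from $x_i$. Tolls have only increased since that step, so in terms of the current tolls,
\[
p(S_t)-3\theta_t\ge\pi_i-3\sum_jx_i(j)\,q_j .
\]
Sum over the live rounds, which belong to distinct buyers. Using $\sum_ix_i(j)\le c$, Claim~\ref{cl:tolls} and $9c/\tau=1/2$, we get
\[
R-3T\ge\Pi-3c\,q(M)\ge\Pi-\tfrac12(R+2T+n\eta).
\]
This rearranges to $R\ge\frac23\Pi+\frac43T-\frac13n\eta$. By Claim~\ref{cl:charge}, $L\le T$.\qed
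\end{proof}

Since $R-L\le p(M)$ and $\Pi\ge0$, Claim~\ref{cl:held} gives $T\le3p(M)+n\eta$. Every dead round adds at least $\eta$ to $D$, and $D\le T$. So at the end of any round, the number of evictions so far is at most
\[
\frac{3p(M)}{\eta}+n\le\frac{15n}{c}+n .
\]
Hence the auction stops after $O(n/\eps)$ rounds. Each round applies an affine map with rational coefficients of polynomial size to the tolls, so the running time is polynomial.

Let $X$ be the final allocation. Every buyer is active, so she holds a demanded set minus items of weight at most $\tau$. By Lemma~\ref{lem:weights},
\begin{equation}\label{eq:util}
u_i(X_i,p)\ge(1-\tau)\,U_i(p)\qquad\text{for every }i .
\end{equation}
At the end, $\Pi=c\,p(M)$ by Lemma~\ref{lem:lp}. If $p\ne0$, Claim~\ref{cl:held} gives
\begin{equation}\label{eq:rev}
\Rev(X,p)\ge\Bigl(\frac23-\frac1{15}\Bigr)c\,p(M)=\frac{\eps}{32}\,p(M).
\end{equation}
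If $p=0$, this bound is trivial.

\medskip\noindent{\it The markup.}
If $U_i(p)>0$, then $X_i\neq\emptyset$ by \eqref{eq:util}. For each such buyer, raise the price of one item of $X_i$ by $(\eps/16)U_i(p)$. Call the new prices $p'$. Since $p'\ge p$, we have $U_i(p')\le U_i(p)$. Therefore every buyer satisfies
\[
u_i(X_i,p')\ge\Bigl(1-\tau-\frac{\eps}{16}\Bigr)U_i(p)=(1-\eps)\,U_i(p)\ge(1-\eps)\,U_i(p'),
\]
so $(X,p')$ is $\eps$-stable. By \eqref{eq:rev} and \eqref{eq:weak},
\[
\Rev(X,p')\ge\frac{\eps}{32}\,p(M)+\frac{\eps}{16}\sum_iU_i(p)\ge\frac{\eps}{32}\,\OPT .
\]
This proves Theorem~\ref{thm:main}.\qed
\end{proof}

\section{Items with Multiple Copies}
\label{sec:copies}

Suppose now that every item has $B$ copies, all sold at the same price, and that no buyer wants more than one copy of an item. An allocation may give each item to at most $B$ buyers. The definition of $\eps$-stability is unchanged, and \eqref{eq:weak} becomes
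\begin{equation}\label{eq:weakB}
\OPT\le\sum_iU_i(p)+B\,p(M).
\end{equation}
Independent rounding with a union bound over the items needs $B$ to grow like $\log m$. The following theorem has no dependence on $m$ or $n$. Unlike Theorem~\ref{thm:main}, it is only an existence statement.

\begin{theorem}\label{thm:copies}
Consider a market with XOS buyers and $B$ copies of each item, and let $\eps\in(0,1/2]$.
\begin{enumerate}
\item[(i)] Some $\eps$-stable outcome has welfare at least $\frac1{8e}(\eps/4)^{1/B}\cdot\OPT$.
\item[(ii)] If $B\ge\eps^{-2}\ln(2/\eps^3)$, some $\eps$-stable outcome has welfare at least $(1-5\eps)\OPT$. In this outcome, the unsold copies account for at most a $5\eps$ fraction of the total price of all copies.
\end{enumerate}
\end{theorem}

\begin{proof}
We let the buyers sample demanded sets independently, and give each item to the $B$ buyers for whom it has the highest weight. Under this rule a newcomer causes little harm in total: whenever she pushes someone out, that buyer loses no more weight than the newcomer has on the item. Little harm could still be enough to push many buyers over a sharp threshold. We therefore measure success by a Lipschitz function of the losses, and show that its expectation is positive.

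Fix $\delta\in(0,1)$, an integer $r$ with $1\le r\le B$, and a capacity $c\in(0,B]$ such that
\begin{equation}\label{eq:cond}
\frac{\bigl(c/(1-\delta)\bigr)^r}{r!\,\binom{B-1}{r-1}}\le\frac{\eps\delta}{2}.
\end{equation}
These parameters will be chosen at the end. Let $x$, $p$ and $\pi_i$ be as in Lemma~\ref{lem:lp} for capacity $c$, and draw $S_i\sim x_i$ independently for all $i$. For $j\in S_i$ define
\[
\omega_i(j)=\frac12\Bigl(w^{i,S_i}_j+\frac{p_j}{p(S_i)}\Bigr),
\]
where the second term is $0$ if $p(S_i)=0$. Then $\omega_i(S_i)\le1$. A buyer who loses $\omega_i$-weight at most $\eps/2$ keeps a $1-\eps$ fraction of her best utility, by Lemma~\ref{lem:weights}. She also pays at least $(1-\eps)p(S_i)$.

Say that $i$ \emph{claims} $j$ if $j\in S_i$. Rank the claimants of $j$ by decreasing $\omega_i(j)$, breaking ties by index. For $I\subseteq N$, consider the allocation that gives each item to its $B$ highest-ranked claimants in $I$, or to all of them if there are fewer. Let $\ell_k(I)$ be the $\omega_k$-weight of the items that $k\in I$ claims but does not get. Put
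\[
\phi(z)=\max\Bigl\{0,\,1-\frac{2z}{\eps}\Bigr\},\qquad
\Phi(I)=\prod_{k\in I}\phi(\ell_k(I)),\qquad Z(I)=\E[\Phi(I)].
\]
Note that $\Phi(I)$ depends only on the sets of the buyers in $I$. Losses can only grow with $I$, so $\Phi$ and $Z$ are nonincreasing in $I$. Also, $Z(\emptyset)=1$.

\begin{clm}\label{cl:step}
For every $I\subseteq N$, every $i\notin I$ and every $S$ in the support of $x_i$,
\[
\E\bigl[\Phi(I\cup\{i\})\mid S_i=S\bigr]\ge(1-\delta)\,Z(I).
\]
\end{clm}

\begin{proof}
We use induction on $|I|$. The induction hypothesis, applied to one buyer at a time, gives
\begin{equation}\label{eq:ind}
Z(I\setminus K)\le(1-\delta)^{-|K|}\,Z(I)\qquad\text{for all }K\subseteq I .
\end{equation}

Fix the sampled sets, with $S_i=S$. Call $j\in S$ \emph{full} if it has at least $B$ claimants in $I$. Adding $i$ creates new losses only at full items. At a full item $j$, exactly one buyer $k(j)$ suffers a new loss: the lowest-ranked among $i$ and the $B$ previous recipients. In particular, $\omega_{k(j)}(j)\le\omega_i(j)$.

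For numbers $0\le y'_k\le y_k$, telescoping gives
\[
\prod_ky_k-\prod_ky'_k\le\sum_k(y_k-y'_k)\prod_{l\ne k}y_l .
\]
Apply this with $y'_k=\phi(\ell_k(I\cup\{i\}))$ for $k\in I\cup\{i\}$, with $y_k=\phi(\ell_k(I))$ for $k\in I$, and with $y_i=1$. Since $\phi$ is $(2/\eps)$-Lipschitz,
\begin{equation}\label{eq:drop}
\Phi(I)-\Phi(I\cup\{i\})\le\frac2\eps\sum_{j\text{ full}}\omega_i(j)\prod_{l\in I\setminus\{k(j)\}}y_l .
\end{equation}

Fix a full item $j$. Let $K$ be a set of $r$ claimants of $j$ in $I$, which we require to contain $k(j)$ if $k(j)\neq i$. There are at least $\binom{B-1}{r-1}$ such sets. For each of them, the product in \eqref{eq:drop} is at most $\prod_{l\in I\setminus K}y_l\le\Phi(I\setminus K)$. The product is therefore at most
\[
G_j=\binom{B-1}{r-1}^{-1}\sum_{K\subseteq I,\ |K|=r}\mathbf 1[\text{all buyers in $K$ claim }j]\cdot\Phi(I\setminus K).
\]
We define $G_j$ by this formula for all items $j$, full or not. It is nonnegative and does not depend on $S_i$. In each summand, the indicator is independent of $\Phi(I\setminus K)$. Moreover, $\sum_{|K|=r}\prod_{k\in K}x_k(j)\le c^r/r!$. By \eqref{eq:ind} and \eqref{eq:cond},
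\[
\E[G_j]\le\binom{B-1}{r-1}^{-1}\frac{c^r}{r!}\,(1-\delta)^{-r}Z(I)\le\frac{\eps\delta}{2}\,Z(I).
\]
The right side of \eqref{eq:drop} is at most $\frac2\eps\sum_{j\in S}\omega_i(j)G_j$. Given $S_i=S$, the weights $\omega_i(j)$ are fixed and sum to at most $1$. So the conditional expectation of this bound is at most $\delta Z(I)$.\qed
\end{proof}

Claim~\ref{cl:step} implies $Z(N)\ge(1-\delta)^n>0$. Applied with $I=N\setminus\{i\}$, it also gives
\[
\E\Bigl[\Phi(N)\sum_ip(S_i)\Bigr]\ge\sum_i\pi_i(1-\delta)\,Z(N\setminus\{i\})\ge(1-\delta)\,c\,p(M)\,Z(N).
\]
Hence some realization has both $\Phi(N)>0$ and $\sum_ip(S_i)\ge(1-\delta)c\,p(M)$. In this realization every buyer loses weight less than $\eps/2$. The resulting outcome $(X,p)$ is therefore $\eps$-stable, and
\[
\Rev(X,p)\ge(1-\eps)(1-\delta)\,c\,p(M).
\]
Welfare is revenue plus utilities, so \eqref{eq:weakB} yields
\[
\SW(X)\ge(1-\eps)(1-\delta)\,\frac cB\cdot\OPT .
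\]

It remains to choose the parameters. For (i), take $\delta=1/2$, $r=B$ and $c=\frac{B}{2e}(\eps/4)^{1/B}$. Since $B!\ge(B/e)^B$, the left side of \eqref{eq:cond} is at most $(2ec/B)^B=\eps/4$, as required.

For (ii), take $\delta=\eps$, $r=\lceil\eps B\rceil$ and $c=(1-\eps)^3B$. Since $r-1<\eps B$, the left side of \eqref{eq:cond} equals
\[
\frac Br\prod_{s=0}^{r-1}\frac{(1-\eps)^2B}{B-s}\le\frac{(1-\eps)^r}{\eps}\le\frac{e^{-\eps^2B}}{\eps}\le\frac{\eps^2}{2}.
\]
The welfare is then at least $(1-\eps)^5\,\OPT$, and the revenue is at least $(1-\eps)^5B\,p(M)$. Finally, $(1-\eps)^5\ge1-5\eps$.\qed
\end{proof}

\section{Conclusions and Open Problems}

For submodular and XOS buyers, the polynomial inefficiency of stable item prices comes entirely from requiring buyers to be exactly optimal. If each buyer tolerates the loss of an $\eps$ fraction of her utility, item prices collect an $\Omega(\eps)$ fraction of the optimal welfare as revenue in a market of any size. With a constant number of copies per item, they are nearly efficient.

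\paragraph{Open problems}
Our results do not extend to subadditive valuations, for which Lemma~\ref{lem:weights} fails. Is a constant fraction of the welfare attainable there for some constant $\eps<1$? Guarantees for all subadditive agents at once have also proved difficult in fair division \cite{LS26}.

The example showing that our welfare bound is tight is XOS but not submodular. For submodular buyers, the best dependence of welfare on $\eps$ may be milder than linear.

Finally, Theorem~\ref{thm:main} is sharp only for small $\eps$. We do not know whether, with a single copy of each item, every buyer can keep some constant fraction of her best utility in an outcome whose welfare is close to optimal.

\appendix
\section*{APPENDIX}

\section{Lower bounds for welfare and revenue}
\label{app:tight}

The first instance is, up to its parameters, the XOS example of \cite{FGL13}. We show that it survives the relaxation as long as $m$ is at most about $1/\eps$.

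\begin{theorem}
For every $\eps\in(0,1)$ there is a market with two XOS buyers in which every $\eps$-stable outcome has welfare at most $\frac{3\eps}{(1-\eps)^2}\OPT$.
\end{theorem}

\begin{proof}
Let $m=\lceil(1-\eps)^2/\eps\rceil$. For nonempty $S$, let $v_1(S)=1$ and $v_2(S)=\max\{2,|S|\}$. Both valuations are XOS, and $\OPT\ge m$. It suffices to show that every $\eps$-stable outcome $(X,p)$ has $|X_2|\le1$, since its welfare is then at most $3$.

Suppose that $|X_2|\ge2$. Put $\mu_j=1-p_j$ and $\mu=\max_j\mu_j$. The utility of buyer 2 is $u=\sum_{j\in X_2}\mu_j\le|X_2|\,\mu$. Since $u\ge0$, we have $\mu\ge0$. The cheapest item alone would give her utility $1+\mu\ge1$. Hence $u>0$, and so $\mu>0$.

The best utility of buyer 1 is $\mu$, so she holds an item $j$ with $\mu_j\ge(1-\eps)\mu$. In particular, $|X_2|\le m-1$. Buyer 2 could add $j$ to her bundle, so $u\ge(1-\eps)(u+\mu_j)$. Thus
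\[
\eps(m-1)\mu\ge\eps u\ge(1-\eps)\mu_j\ge(1-\eps)^2\mu,
\]
which contradicts the choice of $m$.\qed
\end{proof}

For revenue, the standard harmonic instance is enough. Let $H_m=\sum_{i=1}^m1/i$.

\begin{theorem}
For every $m$ there is a market with unit-demand buyers in which every $\eps$-stable outcome has revenue at most $(\eps+1/H_m)\OPT$.
\end{theorem}

\begin{proof}
There are $m$ buyers, and buyer $i$ values every nonempty set at $1/i$. Then $\OPT=H_m$. Let $p_0$ be the lowest price. If buyer $i$ receives a nonempty set, then $1/i\ge p_0$, and her best utility is $1/i-p_0$. So she pays at most
\[
\frac1i-(1-\eps)\Bigl(\frac1i-p_0\Bigr)\le\frac\eps i+p_0 .
\]
If $p_0>0$, there are at most $1/p_0$ such buyers. In all cases the revenue is at most $\eps H_m+1$.\qed
\end{proof}

\section{Market clearing: an impossibility}
\label{app:clear}

An outcome \emph{clears the market} if every unsold item has price zero. Under this requirement, no constant $\eps<1$ guarantees that an $\eps$-stable outcome exists.

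\begin{theorem}
For every $n\ge2$ there is a market with $n$ submodular buyers and $m=2^n$ items in which no market-clearing outcome gives every buyer at least a $2/n$ fraction of her best utility.
\end{theorem}

\begin{proof}
Let $M=\{0,1\}^n$. For $b\in\{0,1\}$, let $C_{i,b}$ be the set of items whose $i$th coordinate is $b$. Define
\[
v_i(S)=|S|-\frac1m\,|S\cap C_{i,0}|\cdot|S\cap C_{i,1}| .
\]
The marginal value of an item of $C_{i,b}$ is $1-|S\cap C_{i,1-b}|/m$. This is positive and nonincreasing in $S$, so $v_i$ is monotone and submodular.

Every allocation has welfare less than $m$. Indeed, welfare $m$ would require that all items are sold and that each $X_i$ lies in some $C_{i,b_i}$. But then the item $(1-b_1,\dots,1-b_n)$ is unsold.

Suppose that $(X,p)$ clears the market and that $u_i(X_i,p)\ge(2/n)U_i(p)$ for all $i$. Averaging the utilities of $C_{i,0}$ and $C_{i,1}$ gives $U_i(p)\ge(m-p(M))/2$. Hence
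\[
\SW(X)=p(M)+\sum_iu_i(X_i,p)\ge p(M)+n\cdot\frac2n\cdot\frac{m-p(M)}2=m,
\]
a contradiction.\qed
\end{proof}

\end{document}
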